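\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf i}
\newcommand{\mes}{\mathbf m}
\newcommand{\E}{\mathbb E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\title[Classical Lie groups and free deconvolution]
{Representations of classical Lie groups and free deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Law of Large Numbers of Bufetov and Gorin for tensor products and
restrictions of irreducible representations of unitary, orthogonal and symplectic groups of growing
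rank. At every finite rank, the random highest weight satisfies an exact identity in law between two
sums of ordinary independent random matrices. One integration by parts computes the $R$--transforms
of both sides, and the theorem follows by subtraction. The argument is the same for the four series
and uses no asymptotic analysis of characters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

The theorem that we reprove is easiest to state for $U(N)$. The irreducible representations
$\pi^\lambda$ of this group are labeled by \emph{signatures}, that is, by integer vectors
$\lambda_1\ge\dots\ge\lambda_N$. A signature is recorded by its \emph{counting measure}
\begin{equation}\label{eq_count_A}
 m[\lambda]=\frac1N\sum_{j=1}^N\delta\left(\frac{\lambda_j+N-j}{N}\right).
\end{equation}
A finite-dimensional representation $\pi$ produces a random signature $\mu$: the probability of each
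value is the dimension of its isotypic component divided by $\dim\pi$. We say that $\mu$ is
\emph{drawn from} $\pi$. Let $\boxplus$ denote free convolution and $u[0,1]$ the uniform measure on
$[0,1]$.

\begin{theorem}[Bufetov--Gorin, \cite{BG}]\label{Theorem_intro}
Let $\lambda^1(N),\lambda^2(N)$ be signatures with coordinates of size $O(N)$, whose counting measures
converge weakly to $\mes^1,\mes^2$. Draw $\mu$ from $\pi^{\lambda^1(N)}\otimes\pi^{\lambda^2(N)}$.
Then the moments of $m[\mu]$ converge in probability to those of a nonrandom probability measure
$\mes^1\otimes\mes^2$, which is determined by
\begin{equation}\label{eq_intro_limit}
 (\mes^1\otimes\mes^2)\boxplus u[0,1]=\mes^1\boxplus\mes^2.
\end{equation}
\end{theorem}

The measure $\mes^1\otimes\mes^2$ is called the \emph{quantized free convolution}. Our starting point
is that \eqref{eq_intro_limit} has an exact counterpart for finite $N$. Let $X_\lambda$ be a uniformly
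random $N\times N$ Hermitian matrix with spectral measure $m[\lambda]$. Then, with independent
summands on each side,
\begin{equation}\label{eq_intro_identity}
 X_\mu+X_0\ \eqd\ X_{\lambda^1}+X_{\lambda^2}.
\end{equation}
The spectral measure of $X_0$ tends to $u[0,1]$. For large $N$ the $R$--transform is additive on both
sides of \eqref{eq_intro_identity}, so the $R$--transform of $m[\mu]$ is found by subtraction. This
identifies the limit and shows at the same time that it is not random.

The article contains the following.
\begin{enumerate}
\item A proof of the main theorem of \cite{BG} in full: all four series of classical groups, tensor
products of any fixed number of factors, and restrictions (Theorem \ref{Theorem_main}), together with
the formulas for the limits (Theorem \ref{Theorem_linearization}).
\item A finite $N$ form of these formulas, with error $O(1/N)$ in $L^2$ (Proposition
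\ref{Proposition_finite}).
\item A derivation of the companion theorem for Perelomov--Popov measures (Theorem \ref{Theorem_PP})
from one partial fraction expansion.
\end{enumerate}
The statements are collected in Section \ref{Section_setup} and proved in Sections
\ref{Section_characters}--\ref{Section_LLN}.

\subsection{Historic overview}

Heckman \cite{He} and Collins--\'Sniady \cite{CS2} showed that, for a fixed group and growing highest
weights, tensor products and restrictions degenerate into sums and corners of random matrices. Biane
\cite{Bi} and Collins--\'Sniady \cite{CS3} let the rank grow as well. They obtained free convolution
when the signatures grow faster than linearly in $N$.

For linear growth this degeneration does not take place. Bufetov and Gorin \cite{BG} treated that
regime by applying differential operators to characters and inserting the character asymptotics of
Guionnet--Ma\"\i da \cite{GM} and Gorin--Panova \cite{GP}. The method was extended to fluctuations in
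\cite{BG2}. Huang \cite{Hu} gave another approach for $U(N)$ and its Jack deformations, through the
Nazarov--Sklyanin operators. Collins, Novak and \'Sniady \cite{CNS} obtained the Law of Large Numbers
for tensor products of $U(N)$ from the asymptotic freeness of matrices with noncommuting entries,
using the Weingarten calculus. These later papers prove more than the Law of Large Numbers, and we do
not recover their other results.

The ingredients of our proof are classical. Identity \eqref{eq_intro_identity} is a direct consequence
of the character formula of Harish-Chandra and Kirillov \cite{HC}, \cite{Ki}. The exact relation
between sums of orbits and tensor products has been studied with this formula by
Dooley--Repka--Wildberger \cite{DRW} and Coquereaux--McSwiggen--Zuber \cite{CMZ}. The closest
asymptotic work is that of Novak \cite{No}: his Laplace transform identity is equivalent to the unitary
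case of \eqref{eq_identity_res} below, and he applies it to corners of fixed size. In
\cite[Section 1.3]{BG}, Biane and Olshanski are credited with the heuristic remark that the Weyl
denominator is the source of $u[0,1]$. Our contribution is to realize that denominator as an
independent random summand and then remove it by free deconvolution. We are not aware of an earlier
proof of the theorem along these lines.

\subsection{Our methods}

The proof has two steps. The first (Section \ref{Section_characters}) is identity
\eqref{eq_intro_identity} and its analogue for restrictions. The second (Section
\ref{Section_matrices}) is the behavior of the $R$--transform under sums and corners of invariant
random matrices. This behavior is well known, see Voiculescu \cite{Vo} and also \cite{CS1}, \cite{NS}.
We prove it from scratch, for all four series at once, so that no asymptotic result is quoted. The
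proof differentiates along the group as in Pastur--Vasilchuk \cite{PV}, and it bounds the error by the
same integration by parts, a device familiar from local laws such as \cite{BES}.

We take for granted only the basic structure theory of compact groups and Weyl's character,
denominator and dimension formulas. No saddle point analysis, operators on characters, Weingarten
calculus or concentration inequalities are needed.

\section{Setup and results}\label{Section_setup}

\subsection{Preliminaries}

Throughout, $G(N)$ is one of the compact groups $U(N)$, $SO(2N+1)$, $Sp(2N)$, $SO(2N)$, referred to as
the series $A,B,C,D$. It consists of unitary matrices of size $n=N,\,2N+1,\,2N,\,2N$, respectively.
Its signatures are the integer vectors $\lambda_1\ge\dots\ge\lambda_N$, subject to $\lambda_N\ge0$ for
$B,C$ and to $\lambda_{N-1}\ge|\lambda_N|$ for $D$. We write $\chi_\lambda$ and $\dim\lambda$ for the
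character and the dimension of $\pi^\lambda$, and put
$$
 \rho=(N-j+\epsilon)_{j=1}^N,\qquad \epsilon=0,\ \tfrac12,\ 1,\ 0\quad\text{for } A,B,C,D.
$$
We fix $0<\alpha<1$ and set $M=\lfloor\alpha N\rfloor$. The subgroup $G(M)\subset G(N)$ acts on the
first $m$ coordinates, where $m$ is the size of its matrices. The next two definitions are those of
\cite{BG}.

\begin{definition}
The counting measure $m[\lambda]$ is given by \eqref{eq_count_A} for the series $A$. For $B,C,D$,
$$
 m[\lambda]=\frac1{2N}\sum_{j=1}^N\left[\delta\left(\frac12+\frac{\lambda_j+N-j}{2N}\right)
 +\delta\left(\frac12-\frac{\lambda_j+N-j}{2N}\right)\right].
$$
\end{definition}

\begin{definition}\label{Definition_PP}
Put $\ell=\lambda+\rho$. For the series $A$ let $b=0$ and let $\Lambda$ be the list
$\ell_1,\dots,\ell_N$. Otherwise let $b=\rho_1$ and let $\Lambda$ be the list of $2N$ entries
$\pm\ell_1,\dots,\pm\ell_N$. Give the entry $\pm\ell_j$ the weight
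$w(\pm\ell_j)=\dim(\lambda\mp e_j)/\dim\lambda$, where $e_j$ is the $j$th coordinate vector and a
non-signature has dimension $0$. The Perelomov--Popov measure is
$$
 m_{PP}[\lambda]=\frac1n\sum_{y\in\Lambda}w(y)\,\delta\left(\frac{y+b}{n}\right),
$$
with an additional term $\frac1n\delta(N/n)$ for the series $B$.
\end{definition}

\subsection{Main results}

Call a sequence of signatures $\lambda(N)$ \emph{admissible} if $\max_j|\lambda_j(N)|=O(N)$. The
regular sequences of \cite[Definition 2.5]{BG} are admissible. We say that random measures converge
\emph{in moments} to $\mes$ if each of their moments converges in $L^2$, hence in probability, to the
corresponding moment of $\mes$.

In the three theorems below, $\lambda^1(N),\dots,\lambda^k(N)$ are admissible sequences of signatures
of $G(N)$. The signature $\mu$ is drawn from
$\pi^{\lambda^1(N)}\otimes\dots\otimes\pi^{\lambda^k(N)}$, and $\nu$ is drawn from the restriction of
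$\pi^{\lambda^1(N)}$ to $G(M)$. They contain Theorems 2.7, 2.8 and 2.9 of \cite{BG}.

\begin{theorem}[Counting measures]\label{Theorem_main}
If $m[\lambda^i(N)]\to\mes^i$ weakly for each $i$, then $m[\mu]$ and $m[\nu]$ converge in moments to
nonrandom compactly supported probability measures, denoted $\mes^1\otimes\dots\otimes\mes^k$ and
$\pr^\otimes_\alpha(\mes^1)$.
\end{theorem}

\begin{theorem}[Perelomov--Popov measures]\label{Theorem_PP}
If $m_{PP}[\lambda^i(N)]\to\mes^i_{PP}$ weakly for each $i$, then $m_{PP}[\mu]$ and $m_{PP}[\nu]$
converge in moments to nonrandom compactly supported probability measures, denoted
$\mes^1_{PP}\boxplus\dots\boxplus\mes^k_{PP}$ and $\pr^\boxplus_\alpha(\mes^1_{PP})$.
\end{theorem}

The limits are described by formal power series. For a measure $\mes$ with moments $M_r$, let
$S_\mes(z)=\sum_{r\ge0}M_rz^{r+1}$. For a probability measure let $S_\mes^{(-1)}$ be the compositional
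inverse, and set
$$
 R_\mes(z)=\frac1{S_\mes^{(-1)}(z)}-\frac1z,\qquad
 R^{quant}_\mes(z)=\frac1{S_\mes^{(-1)}(z)}-\frac1{1-e^{-z}}.
$$
The coefficients of $R_\mes$ are polynomials in the moments, and conversely. Since
$S_{u[0,1]}(z)=-\ln(1-z)$, we have $R^{quant}_\mes=R_\mes-R_{u[0,1]}$.

\begin{theorem}[Linearization]\label{Theorem_linearization}
The limits in Theorems \ref{Theorem_main} and \ref{Theorem_PP} satisfy
\begin{align}
 R^{quant}_{\mes^1\otimes\dots\otimes\mes^k}&=\sum_{i=1}^kR^{quant}_{\mes^i},&
 R^{quant}_{\pr^\otimes_\alpha(\mes^1)}&=\frac1\alpha R^{quant}_{\mes^1},\label{eq_lin}\\
 R_{\mes^1_{PP}\boxplus\dots\boxplus\mes^k_{PP}}&=\sum_{i=1}^kR_{\mes^i_{PP}},&
 R_{\pr^\boxplus_\alpha(\mes^1_{PP})}&=\frac1\alpha R_{\mes^1_{PP}}.\label{eq_lin_PP}
\end{align}
\end{theorem}

Thus $\boxplus$ is indeed free convolution, and \eqref{eq_intro_limit} is the first formula of
\eqref{eq_lin} for $k=2$.

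\section{Characters and random matrices}\label{Section_characters}

\subsection{Characters of irreducible representations}

Let $\Hs(N)$ be the space of Hermitian matrices $X$ such that $\ii X$ lies in the Lie algebra of
$G(N)$. For the series $A$ these are all Hermitian matrices, and we put $J=0$. For the other series
they are the Hermitian solutions of $X=-JX^TJ^T$. Here $J=I$ for $B,D$, and for $C$ the matrix $J$ is
block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We equip
$\Hs(N)$ with the inner product
$$
 \langle X,Y\rangle=\Tr(XY)\ \text{ for } A,\qquad
 \langle X,Y\rangle=\tfrac12\Tr(XY)\ \text{ for } B,C,D.
$$

Parameterize the standard maximal torus as $e^{\ii D(t)}$, $t\in\mathbb R^N$. The matrix
$D(t)\in\Hs(N)$ has eigenvalues $t_j$ for $A$, and $\pm t_j$ for the other series, with an extra $0$
for $B$. Thus $\langle D(a),D(t)\rangle=a\cdot t$. Let $\Delta(t)=\prod_{\beta>0}\beta\cdot t$ be the
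product of the positive roots, and let $A_a(t)=\sum_{\sigma}\operatorname{sgn}(\sigma)e^{\ii\,\sigma a\cdot t}$,
summed over the Weyl group. Weyl's formulas \cite[Lecture 24]{FH} give
\begin{equation}\label{eq_Weyl}
 \chi_\lambda(e^{\ii D(t)})=\frac{A_{\lambda+\rho}(t)}{A_\rho(t)},\qquad
 \dim\lambda=\frac{\Delta(\lambda+\rho)}{\Delta(\rho)},\qquad
 \lim_{s\to0}\frac{A_\rho(st)}{\Delta(\ii st)}=1,
\end{equation}
where the last relation, for $\Delta(t)\neq0$, comes from the denominator formula.

For a Haar distributed $g\in G(N)$ define
$$
 X_\lambda=\frac1n\,gD(\lambda+\rho)g^{-1},\qquad
 \Phi_\lambda(Y)=\E\,e^{\ii n\langle X_\lambda,Y\rangle},\quad Y\in\Hs(N).
$$
If the signature is random, $g$ is taken independent of it. The following formula is classical. We
include its proof by the usual semiclassical argument, cf.\ \cite{Si}.

\begin{lemma}[Harish-Chandra \cite{HC}, Kirillov \cite{Ki}]\label{Lemma_Kirillov}
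For all $Y\in\Hs(N)$,
$$
 \Phi_\lambda(Y)=\frac{\chi_\lambda(e^{\ii Y})}{\dim\lambda}\,\Phi_0(Y).
$$
\end{lemma}

\begin{proof}
Both sides are continuous and conjugation invariant, so we may take $Y=D(t)$ with $t$ generic. Let $v$
be a unit highest vector for the signature $a=2(\lambda+\rho)$. The vector $v^{\otimes p}$ generates a
copy of $\pi^{pa}$. By Schur's lemma the average of $\pi^{pa}(g^{-1}hg)$ over $g$ is the scalar
$\chi_{pa}(h)/\dim(pa)$. Therefore
$$
 \frac{\chi_{pa}(e^{\ii Y/(2p)})}{\dim(pa)}
 =\int_{G(N)}\bigl(\pi^a(e^{\ii g^{-1}Yg/(2p)})v,\,v\bigr)^p\,dg.
$$
Root vectors change the weight of $v$, so
$(\pi^a(e^{\ii sZ})v,v)=1+\ii s\langle D(a),Z\rangle+O(s^2)$ uniformly for bounded $Z\in\Hs(N)$. Hence
the right side tends to $\Phi_\lambda(Y)$ as $p\to\infty$. The limit of the left side is read off from
\eqref{eq_Weyl}, and we get
$$
 \Phi_\lambda(D(t))=\frac{A_{\lambda+\rho}(t)}{\Delta(\ii t)\dim\lambda}.
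$$
Divide this by the same formula for $\lambda=0$.
\end{proof}

\subsection{Two identities in law}

For $X\in\Hs(N)$ let $\pr X\in\Hs(M)$ be $n/m$ times the top left $m\times m$ corner of $X$. The
factor is chosen so that $m\langle\pr X,Y\rangle=n\langle X,Y\oplus0\rangle$ for $Y\in\Hs(M)$. A prime
marks objects attached to $G(M)$.

\begin{proposition}\label{Proposition_identities}
Draw $\mu$ from $\pi^{\lambda^1}\otimes\dots\otimes\pi^{\lambda^k}$, and draw $\nu$ from the
restriction of $\pi^\lambda$ to $G(M)$. Then, with independent summands on each side,
\begin{align}
 X_\mu+\underbrace{X_0+\dots+X_0}_{k-1\text{ \rm copies}}\ &\eqd\ X_{\lambda^1}+\dots+X_{\lambda^k},
 \label{eq_identity_tens}\\
 X'_\nu+\pr X_0\ &\eqd\ X'_0+\pr X_\lambda.\label{eq_identity_res}
\end{align}
\end{proposition}

\begin{proof}
If a signature is drawn from $\pi$, the expectation of its normalized character is the normalized
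character of $\pi$. Thus
$$
 \E\,\frac{\chi_\mu(e^{\ii Y})}{\dim\mu}=\prod_{i=1}^k\frac{\chi_{\lambda^i}(e^{\ii Y})}{\dim\lambda^i},
 \qquad
 \E\,\frac{\chi'_\nu(e^{\ii Y})}{\dim\nu}=\frac{\chi_\lambda(e^{\ii(Y\oplus0)})}{\dim\lambda},
$$
for $Y\in\Hs(N)$ and $Y\in\Hs(M)$, respectively. Multiply the first equality by $\Phi_0(Y)^k$ and the
second by $\Phi'_0(Y)\Phi_0(Y\oplus0)$. By Lemma \ref{Lemma_Kirillov} they become
$$
 \E\Phi_\mu(Y)\cdot\Phi_0(Y)^{k-1}=\prod_{i=1}^k\Phi_{\lambda^i}(Y),\qquad
 \E\Phi'_\nu(Y)\cdot\Phi_0(Y\oplus0)=\Phi'_0(Y)\,\Phi_\lambda(Y\oplus0).
$$
So the two sides of each identity have the same characteristic function.
\end{proof}

\section{Asymptotics of random matrices}\label{Section_matrices}

A random element of $\Hs(N)$ is \emph{invariant} if its law is preserved by conjugation by $G(N)$. It
is \emph{bounded} if its operator norm is almost surely at most a constant independent of $N$. Write
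$\tr$ for the normalized trace, and $S_X,R_X$ for the series of the spectral measure of a Hermitian
matrix $X$. Put $K_X(z)=zR_X(z)$. The definitions give, for real constants $c$,
\begin{equation}\label{eq_K}
 K_X(S_X(z))=\sum_{r\ge1}\tr(X^r)z^r,\qquad K_{cX}(z)=K_X(cz),\qquad R_{X+cI}=R_X+c.
\end{equation}

Every series below has (possibly random) coefficients, each bounded uniformly in $N$. For two such
series we write
$$
 f\approx g\quad\text{if each coefficient of $f-g$ has $L^2$ norm } O(1/N).
$$
Polynomials are Lipschitz on bounded sets. Hence $\approx$ is preserved by any operation in which each
new coefficient is a fixed polynomial in the old ones. This covers sums, products, substitution of a
series without constant term, reciprocals of series $1+\cdots$, and compositional inverses of series
$z+\cdots$.

\begin{proposition}\label{Proposition_matrices}
If $X_1,\dots,X_k\in\Hs(N)$ are independent, invariant and bounded, then
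$$
 R_{X_1+\dots+X_k}\approx R_{X_1}+\dots+R_{X_k},\qquad R_{\pr X_1}\approx\frac1\alpha R_{X_1}.
$$
\end{proposition}

\subsection{Two lemmas}

Fix an orthonormal basis $(\xi_a)$ of $\Hs(N)$. In this section the series of the group matters only
in the first lemma.

\begin{lemma}\label{Lemma_basis}
For all complex $n\times n$ matrices $Z,W$,
$$
 \Bigl|\frac1n\sum_a\tr(\xi_aZ\xi_aW)-\tr Z\,\tr W\Bigr|\le\frac{\|Z\|\,\|W\|}{n},\qquad
 \sum_a|\tr(\xi_aZ)|^2\le\frac{2\|Z\|^2}{n}.
$$
\end{lemma}

\begin{proof}
The second bound is Bessel's inequality. For the first, note that
$$
 \sum_a\Tr(\xi_aZ)\,\xi_a=Z-JZ^TJ^T.
$$
Indeed, for $A$ this is the expansion of $Z$ in a basis, and for $B,C,D$ both sides are twice the
orthogonal projection of $Z$ onto the complex span of $\Hs(N)$. In terms of the matrix units $E_{pq}$
we have $\xi_a=\sum_{p,q}\Tr(\xi_aE_{pq})E_{qp}$, so
$$
 \sum_a\xi_aZ\xi_a=\sum_{p,q}(E_{pq}-JE_{qp}J^T)\,Z\,E_{qp}=\Tr(Z)\,I-JZ^TJ.
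$$
Multiply by $W/n$, take $\tr$, and use $\|J\|\le1$.
\end{proof}

\begin{lemma}\label{Lemma_loop}
Let $X\in\Hs(N)$ be invariant and bounded, let $B$ be a bounded Hermitian matrix independent of $X$,
and let $P$ be a nonrandom orthogonal projection. Put
$$
 H=P(X+B)P,\qquad F=zP(I-zH)^{-1}=\sum_{p\ge0}z^{p+1}PH^p.
$$
Then $\tr(XF)\approx K_X(\tr F)$.
\end{lemma}

\begin{proof}
For a polynomial $\varphi$ in the entries of $X$ and $B$, set
$$
 \partial_a\varphi=-\ii\,\frac{d}{ds}\,\varphi(e^{\ii s\xi_a}Xe^{-\ii s\xi_a},B)\Big|_{s=0}.
$$
Invariance gives $\E\,\partial_a\varphi=0$. We have $\partial_aX^r=[\xi_a,X^r]$ and, since $P$ commutes
with $H$, also $\partial_aF=F[\xi_a,X]F$. Put $M_r=\tr X^r$ and $f_r=\tr(FX^r)$. These have real
coefficients, because the coefficients of $F$ are Hermitian. By the first bound of Lemma
\ref{Lemma_basis},
\begin{align*}
 \frac1n\sum_a\partial_a\tr(\xi_aFX^r)
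 &=\frac1n\sum_a\tr\bigl(\xi_aF[\xi_a,X]FX^r+\xi_aF[\xi_a,X^r]\bigr)\\
 &=f_0f_{r+1}-f_1f_r+f_0M_r-f_r+O(1/n),
\end{align*}
where the error bound holds almost surely for each coefficient. Denote the main term by $Q_r$.

We claim that $Q_r\approx0$. Let $q$ and $W$ be the coefficients of a fixed power of $z$ in $Q_r$ and
in $FX^r$. Multiply the last display by $q$, take expectations and integrate by parts:
$$
 \E q^2=-\frac1n\,\E\sum_a(\partial_aq)\,\tr(\xi_aW)+O(1/n)\,\E|q|.
$$
The variable $q$ is a fixed polynomial in normalized traces of words in $X,B,P$. By the Leibniz rule
and cyclicity of the trace, $\partial_aq=\tr(\xi_aV)$ for a bounded matrix $V$ not depending on $a$.
By Cauchy--Schwarz and the second bound of Lemma \ref{Lemma_basis}, the sum over $a$ is $O(1/n)$.
Therefore $\|q\|_2^2\le O(n^{-2})+O(n^{-1})\|q\|_2$, which gives $\|q\|_2=O(1/n)$ and proves the
claim.

Put $u=f_0/(1+f_1)$, a series without constant term. The claim says that
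$f_r\approx u\,(M_r+f_{r+1})$ for every $r\ge0$. Iterate this, starting from $r=0$ and from $r=1$.
Each coefficient is settled after finitely many steps, and by \eqref{eq_K} we obtain
$$
 f_0\approx\sum_{r\ge0}M_ru^{r+1}=S_X(u),\qquad f_1\approx\sum_{r\ge1}M_ru^r=K_X(S_X(u)).
$$
Hence $f_1\approx K_X(f_0)$.
\end{proof}

\subsection{Proof of Proposition \ref{Proposition_matrices}}

Let $H=X_1+\dots+X_k$. Apply Lemma \ref{Lemma_loop} with $P=I$, $X=X_i$ and $B=H-X_i$. The series $F$
is the same for all $i$, and $\tr F=S_H$. Summing over $i$ and using \eqref{eq_K},
$$
 K_H(S_H)=\tr(HF)=\sum_{i=1}^k\tr(X_iF)\approx\sum_{i=1}^kK_{X_i}(S_H).
$$
Substituting $S_H^{(-1)}$ for $z$ gives the first assertion.

For the second, take $X=X_1$, $B=0$, and let $P$ project onto the first $m$ coordinates. Then
$H=Z\oplus0$, where $Z$ is the corner of $X$. With $\tau=m/n$ we have $\tr F=\tau S_Z$ and
$\tr(XF)=\tr(HF)=\tau K_Z(S_Z)$. So Lemma \ref{Lemma_loop} yields $\tau K_Z(z)\approx K_X(\tau z)$.
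Since $\pr X=Z/\tau$ and $\tau=\alpha+O(1/N)$, we get
$K_{\pr X}(z)=K_Z(z/\tau)\approx\alpha^{-1}K_X(z)$. \qed

\section{The Law of Large Numbers}\label{Section_LLN}

\subsection{Counting measures}

We keep the notation of Section \ref{Section_setup} and drop the argument $N$. No convergence of the
input measures is assumed in the next statement.

\begin{proposition}\label{Proposition_finite}
If $\lambda^1,\dots,\lambda^k$ are admissible, then $\mu$ and $\nu$ have coordinates $O(N)$ almost
surely, and
$$
 R^{quant}_{m[\mu]}\approx\sum_{i=1}^kR^{quant}_{m[\lambda^i]},\qquad
 R^{quant}_{m[\nu]}\approx\frac1\alpha R^{quant}_{m[\lambda^1]}.
$$
\end{proposition}

\begin{proof}
Consider \eqref{eq_identity_tens}, and \eqref{eq_identity_res} with $\lambda=\lambda^1$. All summands
other than $X_\mu$ and $X'_\nu$ are bounded. By the triangle inequality these two are bounded as well,
which is the first assertion.

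All summands are invariant, those of \eqref{eq_identity_res} under $G(M)$. Apply Proposition
\ref{Proposition_matrices} to the right sides of the two identities. Their $R$--transforms are
$\approx$ to the \emph{nonrandom} series $\sum_iR_{X_{\lambda^i}}$ and
$R_{X'_0}+\alpha^{-1}R_{X_{\lambda^1}}$. By equality in law, the same holds for the left sides.
Applying Proposition \ref{Proposition_matrices} to the left sides and subtracting, we find
\begin{equation}\label{eq_subtract}
 R_{X_\mu}-R_{X_0}\approx\sum_{i=1}^k\bigl(R_{X_{\lambda^i}}-R_{X_0}\bigr),\qquad
 R_{X'_\nu}-R_{X'_0}\approx\frac1\alpha\bigl(R_{X_{\lambda^1}}-R_{X_0}\bigr).
\end{equation}

Let $c=0$ for the series $A$ and $c=1/2$ otherwise. For any signature $\lambda$ with coordinates
$O(N)$, the definitions show that each moment of $m[\lambda]$ is within $O(1/N)$ of the corresponding
spectral moment of $X_\lambda+cI$. Each moment of $m[0]$ is within $O(1/N)$ of that of $u[0,1]$. The
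shift $c$ cancels by \eqref{eq_K}, so
$$
 R_{X_\lambda}-R_{X_0}\approx R_{m[\lambda]}-R_{u[0,1]}=R^{quant}_{m[\lambda]}.
$$
The same holds for $G(M)$. Insert this into \eqref{eq_subtract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_main} and of \eqref{eq_lin}]
The measures $m[\lambda^i]$ are supported in a fixed interval, so their moments converge to those of
$\mes^i$. By Proposition \ref{Proposition_finite}, the series $R^{quant}_{m[\mu]}$ and
$R^{quant}_{m[\nu]}$ converge coefficientwise in $L^2$ to the right sides of \eqref{eq_lin}. Moments
are polynomials in these bounded coefficients, so they converge in $L^2$ to constants. The averaged
measures $\E m[\mu]$ and $\E m[\nu]$ are supported in a fixed interval and their moments converge to
the same constants. They therefore converge weakly to probability measures with these moments, and
these limits satisfy \eqref{eq_lin}.
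\end{proof}

\subsection{Perelomov--Popov measures}

The relation below is deduced in \cite{BG} from formulas for Casimir operators going back to
\cite{PP}. We check it directly.

\begin{lemma}\label{Lemma_PP}
Uniformly over signatures $\lambda$ with coordinates $O(N)$,
$$
 S_{m_{PP}[\lambda]}\approx1-\exp\bigl(-S_{m[\lambda]}\bigr).
$$
\end{lemma}

\begin{proof}
In the notation of Definition \ref{Definition_PP}, put
$\widetilde w(\pm\ell_j)=\Delta(\ell\mp e_j)/\Delta(\ell)$. By \eqref{eq_Weyl}, $\widetilde w=w$ when
$\lambda\mp e_j$ is a signature. Otherwise $\ell\mp e_j$ lies on a wall and both weights vanish, with
one exception: for the series $B$ and $\lambda_N=0$ we have $\widetilde w(\ell_N)=-1$ and
$w(\ell_N)=0$. This exception and the additional atom of the series $B$ change each moment by
$O(1/N)$.

Let $\theta=\frac12,1,1,0$ for $A,B,C,D$. Up to a constant, $\Delta(\ell)$ equals
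$\prod_{i<j}(\ell_i-\ell_j)$ for $A$, and $\prod_{i<j}(\ell_i^2-\ell_j^2)\prod_j\ell_j^\theta$ for the
other series. We claim that
\begin{equation}\label{eq_fractions}
 \frac{x-\theta}{x-\frac12}\prod_{y\in\Lambda}\Bigl(1-\frac1{x-y}\Bigr)
 =1+\frac{\frac12-\theta}{x-\frac12}-\sum_{y\in\Lambda}\frac{\widetilde w(y)}{x-y}.
\end{equation}
By continuity it suffices to treat generic real $\ell$, for which all poles are simple. Both sides
equal $1$ at infinity. For $A$ there is no pole at $\frac12$, and the residue of the left side at
$\ell_j$ is
$$
 -\prod_{i\ne j}\frac{\ell_j-1-\ell_i}{\ell_j-\ell_i}=-\widetilde w(\ell_j).
$$
For $B,C,D$ the product over $\Lambda$ is $\prod_i\frac{(x-1)^2-\ell_i^2}{x^2-\ell_i^2}$. It equals
$1$ at $x=\frac12$, so the residues there agree. The residue at $y=\pm\ell_j$ is
$$
 \frac{y-\theta}{y-\frac12}\cdot\frac{1-2y}{2y}\prod_{i\ne j}\frac{(y-1)^2-\ell_i^2}{y^2-\ell_i^2}
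 =-\widetilde w(y).
$$
This proves \eqref{eq_fractions}.

Now substitute $x=n/z-b$. Then
$$
 \frac1{x-y}=\frac1n\sum_{r\ge0}\Bigl(\frac{y+b}{n}\Bigr)^rz^{r+1}
$$
has coefficients $O(1/N)$, and so does $1/(x-\frac12)$. Hence the right side of \eqref{eq_fractions}
is $\approx1-S_{m_{PP}[\lambda]}$, and the left side is $\approx\exp(-\sum_y1/(x-y))$. The points
$(y+b)/n$ are within $O(1/N)$ of the corresponding atoms of $m[\lambda]$, so
$\sum_y1/(x-y)\approx S_{m[\lambda]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_PP} and of \eqref{eq_lin_PP}]
All the measures involved are supported in a fixed interval. By Lemma \ref{Lemma_PP}, convergence of
$m_{PP}[\lambda^i]$ implies convergence of $m[\lambda^i]$, so Theorem \ref{Theorem_main} applies. By
Lemma \ref{Lemma_PP} again, the moments of $m_{PP}[\mu]$ and $m_{PP}[\nu]$ converge in $L^2$ to
constants, and the total masses tend to $1$. As before, these constants are the moments of
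probability measures.

For each of $\lambda^i$, $\mu$ and $\nu$, the limit $\mes$ of the counting measures and the limit
$\mes_{PP}$ of the Perelomov--Popov measures satisfy $S_{\mes_{PP}}=1-e^{-S_\mes}$. Thus
$S_\mes^{(-1)}(z)=S_{\mes_{PP}}^{(-1)}(1-e^{-z})$, that is,
$$
 R^{quant}_\mes(z)=R_{\mes_{PP}}(1-e^{-z}).
$$
The invertible substitution $z\mapsto1-e^{-z}$ turns \eqref{eq_lin} into \eqref{eq_lin_PP}.
\end{proof}

\end{document}
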